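\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Estar}{\mathcal{E}^*}
\newcommand{\source}{s_0}
\newcommand{\sink}{s_1}
\newcommand{\firsttheorem}[2]{\medskip\par\noindent{\bf Theorem #1} {\it #2}\medskip\par}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Physarum Converges to Shortest Paths by One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The slime mold \emph{Physarum polycephalum} is commonly modeled as an
electrical network whose edges adapt to the current they carry. Bonifaci,
Mehlhorn, and Varma proved that, on every graph and from every positive initial
state, this model approaches the set of flows along shortest paths. We give a
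proof of their theorem that consists of one differential inequality and one
choice of a convergent subsequence.

The proof allows ties between paths. It shows, moreover, that every trajectory
converges to a single optimal flow, as those authors conjectured, and it applies
unchanged to the transportation problem.
\end{abstract}

\tableofcontents

\section{Introduction}

When \emph{Physarum polycephalum} is spread over a maze and offered food at two
places, it withdraws from most of the maze and leaves a tube along a shortest
route between them. Nakagaki, Yamada, and T\'oth~\cite{NYT00} made this
observation, and Tero, Kobayashi, and Nakagaki~\cite{TKN07} explained it by the
following model.

The maze is a connected\footnote{Nothing is lost by this: in a component without
food there is no current, and all diameters decay like $e^{-t}$.} undirected
graph $G=(N,E)$ with a source $\source$ and a sink $\sink$. An edge $e$ has a
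constant length $L_e>0$, a variable diameter $D_e>0$, and resistance
$R_e=L_e/D_e$. Give every edge an arbitrary reference orientation, and put
$b_{\source}=1$, $b_{\sink}=-1$, and $b_v=0$ for all other nodes. By a
\emph{flow} we mean a vector $F\in\R^E$ whose net outflow at each node $v$ is
$b_v$. The \emph{current} $Q$ is the unique flow that obeys Ohm's law for some
node potentials $p$:
\begin{equation}\label{eq:ohm}
R_eQ_e=\Delta_e,\qquad\text{where $\Delta_e=p_u-p_v$ for $e=(u,v)$.}
\end{equation}
The diameters follow the current according to
\begin{equation}\label{eq:dynamics}
\dot D_e=\abs{Q_e}-D_e\qquad(e\in E).
\end{equation}

For $x\in\R^E$, write $\abs{x}$ for the vector of absolute values and let
$\cost(x)=\sum_e L_e\abs{x_e}$. A flow of minimum cost is called \emph{optimal},
and $L^*$ denotes its cost; this is the distance from $\source$ to $\sink$. Let
$1_P$ be the characteristic vector of a path $P$, and let $\Estar$ be the convex
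hull of the vectors $1_P$ of the shortest source-sink paths. Thus $\Estar$
consists of the ways to send one unit along shortest paths, with each edge
recording the amount that it carries. The main theorem of Bonifaci, Mehlhorn,
and Varma~\cite{BMV12} states that the distance from $D(t)$ to $\Estar$ tends to
zero, and hence that $D(t)\to1_P$ if $P$ is the only shortest path. They
conjectured that $D(t)$ has a limit in all cases. We prove the theorem and the
conjecture together.

\firsttheorem{[Theorem~\ref{thm:main} in Section~\ref{sec:convergence}]}{For all
positive lengths and all positive initial diameters, the
dynamics~\eqref{eq:dynamics} have a unique solution on $[0,\infty)$, and $D(t)$
converges to a point of $\Estar$.}

The proof measures how far the state is from a fixed flow $F$ by the weighted
relative entropy
\begin{equation}\label{eq:V}
V_F=\sum_e L_e\Bigl(D_e-\abs{F_e}-\abs{F_e}\ln\frac{D_e}{\abs{F_e}}\Bigr),
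\end{equation}
where the logarithmic term is omitted if $F_e=0$. A three-line computation gives
\[
\dot V_F\;\le\;\cost(F)-\cost(Q)-\sum_e R_e(\abs{Q_e}-D_e)^2 .
\]
So \emph{every} optimal flow supplies a Lyapunov function, and we use two of
them. An arbitrary one shows that there are times at which $Q$ is nearly optimal
and $D$ is nearly $\abs{Q}$. This yields an optimal flow $F$ such that $\abs{F}$
is an accumulation point of the trajectory. The function $V_F$ of this flow is
monotone and comes arbitrarily close to zero, so $D$ converges to $\abs{F}$.

In the uncapacitated transportation problem, $b$ is any vector of supplies and
demands with sum zero. Convergence to an optimum is shown in~\cite{BMV12} under
the hypothesis that all equilibria differ in cost. Our argument does not need
this hypothesis.

\firsttheorem{[Theorem~\ref{thm:transport} in Section~\ref{sec:transport}]}{For
every transportation problem and all positive initial diameters, there is an
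optimal solution $F$ with $D(t)\to\abs{F}$ and $Q(t)\to F$.}

Section~\ref{sec:related} compares the proof with earlier ones, and
Section~\ref{sec:discussion} lists questions that it leaves unanswered.
Section~\ref{sec:facts} collects the elementary facts we need. The proof itself
occupies Sections~\ref{sec:lyapunov} and~\ref{sec:process}.
Sections~\ref{sec:currents} and~\ref{sec:transport} add the statements about
currents and about transportation.

\section{Related Work}\label{sec:related}

Miyaji and Ohnishi~\cite{MO08} treated planar graphs whose terminals share a
face. They introduced the quantity $\sum_{e\in P}L_e\ln D_e$ for a path $P$,
which is the logarithmic part of~\eqref{eq:V}.

The earlier proofs for general graphs have two stages. A Lyapunov function first
shows that the system approaches equilibrium, and a separate argument with the
Miyaji--Ohnishi quantity then excludes equilibria that are not optimal.
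In~\cite{BMV12}, the Lyapunov function is built from $\cost(D)$ divided by the
capacity of a minimum cut. It is not smooth, and its analysis uses the max-flow
min-cut theorem, Thomson's principle, and Kirchhoff's spanning tree formula.
Becker et al.~\cite{BBKKM19} extended this approach to undirected linear
programs and proved attraction to the set of optima.

Two shorter routes are known, and both assume more than~\cite{BMV12} does.
Bonifaci's short proof~\cite{Bon13}, as presented and generalized
in~\cite[Section~2]{BBKKM19}, takes all source-sink paths to have different
lengths and all source-sink cuts to have initial capacity at least one. Then
$\cost(D)$ itself decreases. Karrenbauer, Kolev, and Mehlhorn~\cite{KKM20} use
the sum of $\cost(D)$ and the electrical energy, a Lyapunov function from the
work of Facca et al.~\cite{FCP18}. They allow any positive start but still
assume that basic solutions, here paths, have different costs. Both routes
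classify the equilibria, apply LaSalle's invariance principle to reach one of
these isolated points, and finish with the logarithmic argument. The proof below
has a single stage. It uses no cuts, no derivative of the energy, no description
of the equilibria, and no invariance principle, and it never evaluates the
dynamics at a state with a zero diameter.

The idea of combining the cost with the logarithmic term is not new. The two are
tracked together in the analyses of the Euler discretization by Becchetti et
al.~\cite{BBDKM13} and by Straszak and Vishnoi~\cite{SV16}. Bonifaci used
relative entropy for the \emph{directed} dynamics $\dot D=Q-D$ with a feasible
start~\cite{Bon16}, and for a mirror descent relative
of~\eqref{eq:dynamics}~\cite{Bon19}. The closest precursor of our computation is
due to Facca, Karrenbauer, Kolev, and Mehlhorn~\cite{FKKM20}. For the directed
dynamics and an optimal $F$, they consider (in our notation and with uniform
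reaction rates) the function $2\,\cost(D)-\sum_eL_eF_e\ln D_e$, and they bound
its derivative by $L^*-\cost(D)$. That bound can be positive when the diameters
are small. For the undirected dynamics we take the coefficient $1$ in place of
$2$. The resulting bound involves the cost of $Q$, which is a flow in every
state, and the function is minimized exactly at $\abs{F}$.

The summands of~\eqref{eq:V} are the classical Lyapunov functions of
Lotka--Volterra systems~\cite{Goh77}. Recentering a monotone distance at an
accumulation point is also a standard device; see Opial~\cite{Opi67} and, for
entropy-like distances, Alvarez, Bolte, and Brahic~\cite{ABB04}. What we add is
the inequality of Lemma~\ref{lem:key} and the observation that it suffices for
the whole theorem. Convergence to a single point is known for the directed
model~\cite{IJNT11}; we are not aware of an earlier proof
for~\eqref{eq:dynamics} in the presence of ties.

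\section{Discussion and Open Problems}\label{sec:discussion}

Lemma~\ref{lem:key} can be read as a regret bound of the kind used in online
optimization: over all time, the current pays at most $V_F(0)$ more than a fixed
flow $F$ would. For example, if all initial diameters are $1$ and $P$ is a
shortest path, then
\[
\int_0^\infty(\cost(Q)-L^*)\,dt\;\le\;\sum_{e\notin P}L_e .
\]

The limit is found by compactness, so the proof does not identify it when there
are several shortest paths. Can it be described in terms of $D(0)$? Also,
Corollary~\ref{cor:currents} shows that the current eventually keeps its
direction on every edge whose limiting diameter is positive. Whether the
remaining edges stabilize, as asked in~\cite{BMV12}, is not decided by our
argument.

\section{Electrical Networks and Simple Facts}\label{sec:facts}

\noindent\textbf{Potential Drops.}
For any flow $F$, collecting the terms that contain each $p_v$ gives
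\begin{equation}\label{eq:parts}
\sum_e F_e\Delta_e=\sum_v b_vp_v .
\end{equation}
The right side does not involve $F$. By~\eqref{eq:ohm}, $Q_e$ and $\Delta_e$
have the same sign, and therefore
\begin{equation}\label{eq:drops}
\sum_e\abs{Q_e}\abs{\Delta_e}=\sum_eQ_e\Delta_e=\sum_eF_e\Delta_e
\le\sum_e\abs{F_e}\abs{\Delta_e}.
\end{equation}

\medskip\noindent\textbf{Optimal Flows.}
The minimum cost of a flow is the length of a shortest source-sink path, and
$\abs{F}\in\Estar$ for every optimal $F$. Indeed, direct the edges along a given
flow $F$. Flow decomposition~\cite[Section~3.5]{AMO93} writes $\abs{F}$ as a
convex combination of source-sink paths plus a nonnegative combination of
cycles. Since lengths are positive, $\cost(F)$ is at least the shortest path
length, with equality exactly if only shortest paths and no cycles occur.

\medskip\noindent\textbf{Relative Entropy.}
For $x>0$, let $\phi_0(x)=x$ and $\phi_a(x)=x-a-a\ln(x/a)$ if $a>0$, so that
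$V_F=\sum_eL_e\,\phi_{\abs{F_e}}(D_e)$. In both cases $\phi_a'(x)=1-a/x$. Thus
$\phi_a$ is strictly decreasing to the left of $a$ and strictly increasing to
the right of $a$, with limit $0$ at $a$ and limit $\infty$ at $\infty$. It
follows that $V_F\ge0$, that $D$ is bounded when $V_F$ is, and that along any
sequence of positive vectors $D$,
\begin{equation}\label{eq:zero}
V_F\to0\quad\Longleftrightarrow\quad D\to\abs{F}.
\end{equation}

\medskip\noindent\textbf{Local Solutions.}
With one potential fixed at zero, the others solve a linear system that is
nonsingular for $D>0$. By Cramer's rule, $Q$ is a smooth function of $D$, and so
the right side of~\eqref{eq:dynamics} is locally Lipschitz on $\R^E_{>0}$. Hence
there is a unique solution on a maximal interval $[0,T)$, it is continuously
differentiable, and $T<\infty$ is possible only if the solution leaves every
compact subset of $\R^E_{>0}$~\cite[Chapter~II]{Har82}.

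\section{Convergence}\label{sec:convergence}

\subsection{The Lyapunov Functions}\label{sec:lyapunov}

\begin{lemma}\label{lem:key}
For every flow $F$ and at every time in $[0,T)$,
\[
\dot V_F\;\le\;\cost(F)-\cost(Q)-\sum_eR_e(\abs{Q_e}-D_e)^2 .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:ohm} and~\eqref{eq:dynamics}, we have $D_e=\abs{Q_e}-\dot D_e$ and
$R_e\dot D_e=\abs{\Delta_e}-L_e$. Hence
\begin{align*}
\dot V_F&=\sum_e\bigl(D_e-\abs{F_e}\bigr)R_e\dot D_e\\
&=\sum_e\bigl(\abs{Q_e}-\abs{F_e}\bigr)\bigl(\abs{\Delta_e}-L_e\bigr)
  -\sum_eR_e\dot D_e^2\\
&\le\cost(F)-\cost(Q)-\sum_eR_e\dot D_e^2,
\end{align*}
where the last step is~\eqref{eq:drops}.
\end{proof}

\subsection{The Convergence Process}\label{sec:process}

\begin{theorem}\label{thm:main}
Let $D(0)>0$. The solution of~\eqref{eq:dynamics} exists for all $t\ge0$, and
there is an optimal flow $F$ with $D(t)\to\abs{F}$. In particular, the distance
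from $D(t)$ to $\Estar$ tends to zero, and $D(t)\to1_P$ if $P$ is the only
shortest source-sink path.
\end{theorem}

\begin{proof}
Let
\[
h=\bigl(\cost(Q)-L^*\bigr)+\sum_eR_e(\abs{Q_e}-D_e)^2 .
\]
Since $Q$ is a flow, both parts of $h$ are nonnegative. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:monotone}
\dot V_F\le-h\le0\qquad\text{for every optimal flow $F$.}
\end{equation}

Apply this first to an arbitrary optimal flow $F^0$. As $V_{F^0}$ does not
increase, there is a constant $B$ with $D_e\le B$ for all edges and all times.
Also $\dot D_e\ge-D_e$, so $D_e(t)\ge D_e(0)e^{-t}$. These two bounds give
$T=\infty$.

Since $V_{F^0}\ge0$, we have $\int_0^\infty h\,dt\le V_{F^0}(0)<\infty$. Choose
times $t_k\to\infty$ with $h(t_k)\to0$. Because $R_e\ge L_e/B$, this implies
\[
\cost(Q(t_k))\to L^*\qquad\text{and}\qquad\abs{Q(t_k)}-D(t_k)\to0 .
\]
The flows $Q(t_k)$ have bounded cost, so we may pass to a subsequence along
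which they converge. The limit $F$ is a flow of cost $L^*$, and
$D(t_k)\to\abs{F}$.

Now apply~\eqref{eq:monotone} to this $F$. The function $V_F$ does not increase,
and $V_F(t_k)\to0$ by~\eqref{eq:zero}. Therefore $V_F(t)\to0$ as $t\to\infty$,
and~\eqref{eq:zero} gives $D(t)\to\abs{F}$. Finally, $\abs{F}\in\Estar$ because
$F$ is optimal.
\end{proof}

\subsection{More on the Limit}\label{sec:currents}

The proof of the main theorem is complete. The behavior of the currents and of
the potential difference $\Delta=\sum_vb_vp_v=p_{\source}-p_{\sink}$, which
in~\cite{BMV12} is a step of the proof, can now be deduced from it.

\begin{corollary}\label{cor:currents}
With $F$ as in Theorem~\ref{thm:main}, $Q(t)\to F$ and $\Delta(t)\to L^*$.
\end{corollary}

\begin{proof}
Let $X=\sum_eR_e(D_e-\abs{F_e})^2$ and $Y=\sum_eR_e(Q_e-F_e)^2$.
By~\eqref{eq:ohm} and~\eqref{eq:parts}, both $\sum_eR_eQ_e^2$ and
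$\sum_eR_eQ_eF_e$ equal $\Delta$. Expanding the squares, we obtain
\[
X-Y=\cost(D)+\Delta-2L^*
=2\bigl(\cost(Q)-L^*\bigr)+\sum_eR_e(\abs{Q_e}-D_e)^2\ge0 .
\]
Each term of $X$ tends to zero: it equals $L_eD_e$ if $F_e=0$, and otherwise
$R_e$ stays bounded. Thus $Y\to0$, and $Q\to F$ follows from $R_e\ge L_e/B$.
Since $X-Y\to0$ and $\cost(D)\to L^*$, we also get $\Delta\to L^*$.
\end{proof}

\section{The Uncapacitated Transportation Problem}\label{sec:transport}

Let $b\in\R^N$ now be any vector with $\sum_vb_v=0$. Flows, the current, and the
dynamics are defined as before, using this $b$. The flows form a nonempty affine
space, since $G$ is connected, and $\cost$ is a norm. So an optimal flow exists,
and we again call its cost $L^*$.

\begin{theorem}\label{thm:transport}
For every $D(0)>0$, the solution of~\eqref{eq:dynamics} exists for all $t\ge0$,
and there is an optimal flow $F$ with $D(t)\to\abs{F}$ and $Q(t)\to F$.
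\end{theorem}

\begin{proof}
The special form of $b$ served only to describe optimal flows in terms of
shortest paths. Equations~\eqref{eq:parts}--\eqref{eq:zero} and
Lemma~\ref{lem:key} hold for every $b$. So do the proof that $D(t)\to\abs{F}$ in
Theorem~\ref{thm:main} and the proof of Corollary~\ref{cor:currents}, with
$\Delta=\sum_vb_vp_v$.
\end{proof}

\end{document}
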